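# The optimal cost of delays in stochastic prox-linear optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Deng proved that their delayed stochastic prox-linear method (DSPL), run with $m$ asynchronous workers, converges at the rate $O(K^{-1/2}+m^2/K)$. We prove that the same method converges at the rate $O(K^{-1/2}+m/K)$, and that no randomized algorithm improves either term, even if it may reuse samples. We also determine the minimax complexity when the negative curvature $\mu$, the model error $\lambda$ and the noise $\sigma$ are separate parameters. It is
$$\Theta\Big(\frac{\mu\Delta\sigma^2}{\varepsilon^4}+\frac{m\sqrt{\mu\lambda}\,\Delta}{\varepsilon^2}\Big),$$
and an accelerated method attains it using only single-sample proximal steps.

## 1. Setting

We minimize $\psi=f+\omega$ on $\mathbb R^d$. Here $f$ is continuous, $\omega$ is proper and closed with domain $X$, and the starting point satisfies $\psi(x_0)-\inf\psi\le\Delta$.

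A query at $z\in X$ draws a fresh sample $\xi$ and returns a convex *model* $f_z(\cdot,\xi):\mathbb R^d\to\mathbb R$, whose mean we denote by $f_z$. For $0<\mu\le\lambda$ we assume:

**(A1)** $\omega+\frac\mu2\|\cdot\|^2$ is convex, and for all $x,z\in X$,
$$-\tfrac\mu2\|x-z\|^2\le f(x)-f_z(x)\le\tfrac\lambda2\|x-z\|^2 .$$

**(A2)** For each $z$, the Lipschitz constant of $f_z(\cdot,\xi)-f_z$ on $X$ has second moment at most $\sigma^2$.

**The prox-linear class $\mathrm{PL}(\lambda,L)$.** This is the setting of Gao and Deng [1], without their assumption that $\omega$ is $L_\omega$-Lipschitz on $X$. The objective and the model are
$$f(x)=\mathbb E\,h(c(x,\xi)),\qquad f_z(x,\xi)=h\big(c(z,\xi)+\langle\nabla c(z,\xi),x-z\rangle\big).$$
The function $h$ is convex and $L_h$-Lipschitz, and $\omega$ is $\lambda$-weakly convex. The Lipschitz constants of $c(\cdot,\xi)$ and $\nabla c(\cdot,\xi)$ have root mean squares at most $L/L_h$ and $\lambda/L_h$.

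In this class (A1) and (A2) hold with $\mu=\lambda$ and $\sigma=2L$. Much smaller values may be valid. For example, $\mu\ll\lambda$ when $h$ is nondecreasing, $\omega$ is convex and $c(\cdot,\xi)$ is nearly convex. The class also satisfies the following condition, which we use only where stated.

**(A3)** On $X$, $f$ is $L$-Lipschitz and $f_z(\cdot,\xi)$ is $L(\xi)$-Lipschitz, with $\mathbb EL(\xi)^2\le L^2$.

**Stationarity.** By (A1), $f=\sup_z\{f_z-\frac\mu2\|\cdot-z\|^2\}$ on $X$, so $\psi$ is $2\mu$-weakly convex. Following [11], define the Moreau envelope, and also its gap:
$$P(x)=\min_u\{\psi(u)+2\mu\|u-x\|^2\},\qquad G(x)=\psi(x)-P(x).$$
Let $\hat x$ be the minimizer. Then $\nabla P(x)=4\mu(x-\hat x)\in\partial\psi(\hat x)$, and strong convexity gives
$$\mu\|x-\hat x\|^2\le G(x),\qquad \|\nabla P(x)\|^2\le16\mu\,G(x).\tag{1}$$
The goal is an output $x\in X$ with $\mathbb E\|\nabla P(x)\|^2\le\varepsilon^2$.

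**Delays.** Each of $m$ workers holds a query point. When a worker delivers its model, it receives a new point. Complexity is the number $K$ of deliveries. The order of deliveries is arbitrary but, as in [1], independent of the samples. We condition on it.

The *delay* of a delivery is the number of other deliveries since its query was issued. Each delivery ages at most $m-1$ pending queries, so the first $K$ delays sum to at most $(m-1)K$.

## 2. Previous and new results

### Previous upper bounds

Gao and Deng [1, Theorems 2 and 5] prove two rates for DSPL:

- $O(K^{-1/2}+\overline{\tau^2}/K)$, where $\overline{\tau^2}$ is the mean squared delay.
- $O(K^{-1/2}+m^2/K)$, when very stale models are discarded.

With the stepsize optimized, the second bound gives the complexity
$$O\big(\lambda\Delta L^2\varepsilon^{-4}+m\lambda\Delta(L+L_\omega)\varepsilon^{-3}\big).$$
Delays are therefore harmless for $m=O(K^{1/4})$. (Their bounds use $P(x_0)-\inf\psi\le\Delta$ in place of $\Delta$.) Tolerance of delays of order $K^{1/2}$ is known for SGD on smooth unconstrained problems [5].

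A better bound follows, for a different algorithm, by combining the minibatch prox-linear method [2] with asynchronous minibatching [3, 4]:
$$O\big(\lambda\Delta L^2\varepsilon^{-4}+m\lambda\Delta\varepsilon^{-2}\big).\tag{2}$$
Each subproblem of that algorithm couples about $m$ nonsmooth terms. I have not seen (2) stated, but I take it as the best known upper bound.

### Previous lower bounds

For *subgradient* oracles, Li and Pan [6] proved an $\Omega(\varepsilon^{-4})$ bound, and Liu [7] extended it to parallel rounds. These bounds do not apply here, since exact prox-linear models need only $O(\varepsilon^{-2})$ queries [10].

The $\Omega(\varepsilon^{-4})$ bound of [8] does not apply to $\mathrm{PL}(\lambda,L)$ either, because that class has smooth samples $c(\cdot,\xi)$. In fact, when $h$ is linear and $\omega=0$, reusing samples gives $\Theta(\varepsilon^{-3})$ [8, 9].

For smooth objectives, the factor $\sqrt{\mu\lambda}$ is known in upper bounds [12] and in lower bounds for linear-span methods [13].

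### New results

DSPL is the iteration
$$x_{k+1}=\arg\min_x\Big\{f_{x_{k-\tau_k}}(x,\xi_k)+\omega(x)+\frac\gamma2\|x-x_k\|^2\Big\},\qquad 0\le\tau_k\le k,$$
where $\xi_k$ is independent of $\xi_0,\dots,\xi_{k-1}$.

**Theorem 1 (DSPL).** Assume (A1) and (A2).

(a) Let $\gamma\ge55\lambda$ and $H=\lfloor\gamma/(55\lambda)\rfloor$. Let $p$ be the fraction of $k\in\{0,\dots,K-1\}$ with $\tau_k\ge H$. If $p>0$, assume also (A3). Then
$$\frac1K\sum_{k=1}^K\mathbb E\|\nabla P(x_k)\|^2\le\frac{6\gamma\Delta}K+\frac{16\mu\sigma^2}\gamma+32L^2p .$$

(b) With $m$ workers, discard deliveries of delay at least $2m$, and take $\gamma=\max\{110\lambda m,\ \sigma\sqrt{\mu K/\Delta}\}$. After $K$ deliveries, a point $x$ chosen uniformly among the updated iterates satisfies
$$\mathbb E\|\nabla P(x)\|^2\le28\,\sigma\sqrt{\frac{\mu\Delta}K}+1320\,\frac{m\lambda\Delta}K .$$

Part (b) replaces $m^2$ by $m$ for the algorithm of [1]. Part (a) needs no discarding. For $\gamma\asymp\sqrt K$, it recovers the first rate of [1] because $p\le\overline{\tau^2}/H^2$, and it shows that delays up to order $\sqrt K$ do not affect the rate.

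**Theorem 2 (acceleration).** Assume (A1) and (A2). The method of Section 4 reaches $\mathbb E\|\nabla P(x)\|^2\le\varepsilon^2$ within
$$\Big\lceil\frac{64\mu\Delta}{\varepsilon^2}\Big\rceil\Big(\frac{400\sigma^2}{\varepsilon^2}+5m\sqrt{\lambda/\mu}\Big)$$
deliveries. It takes at most one single-sample proximal step per delivery.

This improves the two terms of (2) by factors of order $\lambda L^2/(\mu\sigma^2)$ and $\sqrt{\lambda/\mu}$.

**Theorem 3 (lower bound).** There is a universal constant $C$ with the following property. Let $m\ge1$ and $0<\mu\le\lambda$, and suppose
$$\mu\Delta/\varepsilon^2\ge C,\qquad \sigma^2/\varepsilon^2\ge C\log(\mu\Delta/\varepsilon^2).\tag{3}$$
Let the dimension be sufficiently large, and let the workers deliver in cyclic order. For every randomized algorithm that queries in $X$ and uses
$$K\le\frac1C\Big(\frac{\mu\Delta\sigma^2}{\varepsilon^4}+\frac{m\sqrt{\mu\lambda}\,\Delta}{\varepsilon^2}\Big)$$
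deliveries, there is an instance satisfying (A1) and (A2) on which the output has $\|\nabla P(x)\|>2\varepsilon$ with probability at least $3/4$. Moreover:

- $\xi$ is uniform on a finite set, and the bound holds even if the algorithm chooses $\xi$ in every query.
- If $\mu=\lambda$, the instance can be taken in $\mathrm{PL}(\lambda,\sigma)$, with $h=|\cdot|$, scalar $c$, and $\omega$ the indicator of a known convex set.

For fixed positive parameters, (3) holds for all small $\varepsilon$. So Theorem 2 is optimal in every parameter, and DSPL itself is minimax optimal on the class of [1]. In particular, variance reduction cannot improve $\varepsilon^{-4}$ on that class.

## 3. Proof of Theorem 1

The analysis in [1] bounds the distance travelled during a delay by summing worst-case step lengths. We instead bound it by the gap $G$, which is also the quantity controlled by the descent inequality.

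**Lemma 4.** Let $q(\cdot,\xi)=\bar q+e(\cdot,\xi)$ have domain $X$, with $q(\cdot,\xi)-\frac\beta2\|\cdot\|^2$ closed and convex for some $\beta\in\mathbb R$. Suppose $e$ has mean zero and its Lipschitz constant on $X$ has second moment at most $s^2$. Fix $u,v\in X$ and $\eta>\max\{0,-\beta\}$, and let $v^+$ minimize $q(\cdot,\xi)+\frac\eta2\|\cdot-v\|^2$. Then
$$\mathbb E\Big[\bar q(v^+)+\frac{\eta+\beta}2\|v^+-u\|^2\Big]\le\bar q(u)+\frac\eta2\|v-u\|^2+\frac{s^2}{2\eta}.$$

*Proof.* By strong convexity, the bracket is at most
$$\bar q(u)+\tfrac\eta2\|v-u\|^2+[e(u,\xi)-e(v,\xi)]+\big[e(v,\xi)-e(v^+,\xi)-\tfrac\eta2\|v^+-v\|^2\big].$$
The third term has mean zero. The fourth is at most $\mathrm{Lip}(e(\cdot,\xi))^2/(2\eta)$. ∎

**One step.** Put $z_k=x_{k-\tau_k}$, and call $k$ *fresh* if $\tau_k<H$. Define
$$\delta_k=\begin{cases}\frac{\sigma^2}{2\gamma}+\frac{3\lambda}2\mathbb E\|x_{k+1}-z_k\|^2&\text{if $k$ is fresh},\\ L^2/\mu&\text{otherwise.}\end{cases}$$
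We claim that for every $u\in X$ determined by $\xi_0,\dots,\xi_{k-1}$,
$$\mathbb E\Big[\psi(x_{k+1})+\frac{\gamma-3\mu}2\|x_{k+1}-u\|^2\Big]\le\mathbb E\Big[\psi(u)+\frac\gamma2\|x_k-u\|^2\Big]+\delta_k.\tag{4}$$

For fresh $k$, apply Lemma 4 conditionally, with $\bar q=f_{z_k}+\omega$, $\beta=-\mu$ and $\eta=\gamma$. Then (4) follows from these consequences of (A1):
$$\bar q(x_{k+1})\ge\psi(x_{k+1})-\tfrac\lambda2\|x_{k+1}-z_k\|^2,$$
$$\bar q(u)\le\psi(u)+\mu\|x_{k+1}-u\|^2+\mu\|x_{k+1}-z_k\|^2.$$

For other $k$, use the $(\gamma-\mu)$-strong convexity of the subproblem and replace the model by $f$. By (A3), the replacement costs at most
$$(L+L(\xi_k))\|x_{k+1}-u\|\le\mu\|x_{k+1}-u\|^2+\frac{(L+L(\xi_k))^2}{4\mu}.$$
The last term has mean at most $L^2/\mu$, which proves (4).

The pathwise versions of these inequalities with $u=x_0$ show inductively that $\mathbb E\|x_k\|^2$ and $\mathbb E\psi(x_k)$ are finite. Hence all quantities below are finite. Write $G_k=\mathbb EG(x_k)$, $\Sigma_G=\sum_{k=1}^KG_k$ and $\Sigma_\delta=\sum_{k=0}^{K-1}\delta_k$.

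**Descent.** Take $u=\hat x_k$ in (4) and weaken $\gamma-3\mu$ to $\gamma-4\mu$. We have $\psi(\hat x_k)=P(x_k)-2\mu\|x_k-\hat x_k\|^2$ and
$$P(x_{k+1})-P(x_k)\le2\mu\big(\|x_{k+1}-\hat x_k\|^2-\|x_k-\hat x_k\|^2\big).$$
These give $G_{k+1}\le\frac\gamma{4\mu}\mathbb E[P(x_k)-P(x_{k+1})]+\delta_k$. Summing,
$$\Sigma_G\le\frac{\gamma(\Delta-G_0)}{4\mu}+\Sigma_\delta.\tag{5}$$

**Movement.** Fix a fresh $k$. Put $s=\max\{0,k+1-H\}$, $D_j=\mathbb E\|x_j-x_s\|^2$ and $D=\max_{s\le j\le k+1}D_j$.

By the definition of $P$, every $x$ satisfies $\psi(x_s)-\psi(x)\le G(x_s)+2\mu\|x-x_s\|^2$. So (4) at step $j\in[s,k]$, with $u=x_s$, gives
$$\tfrac\gamma2(D_{j+1}-D_j)\le\tfrac{7\mu}2D+G_s+\delta_j .$$
Sum up to the index attaining $D$. There are at most $H$ terms, and $\gamma-7\mu H\ge48\lambda H$, so
$$24\lambda HD\le HG_s+\sum_{j=s}^k\delta_j.$$
Both $k+1$ and $k-\tau_k$ lie in $[s,k+1]$, so $\mathbb E\|x_{k+1}-z_k\|^2\le4D$. Therefore
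$$\delta_k\le\frac{\sigma^2}{2\gamma}+\frac{G_s}4+\frac1{4H}\sum_{j=s}^k\delta_j.\tag{6}$$

**Summation.** As $k$ varies, $s=0$ occurs at most $H$ times and every other $s$ at most once. Each $\delta_j$ occurs in at most $H$ of the sums in (6). With $E=K\sigma^2/(2\gamma)+pKL^2/\mu$, we obtain
$$\Sigma_\delta\le E+\tfrac14(HG_0+\Sigma_G+\Sigma_\delta).$$
Together with (5), this yields
$$\Sigma_G\le\frac{3\gamma(\Delta-G_0)}{8\mu}+\frac{HG_0}2+2E\le\frac{3\gamma\Delta}{8\mu}+2E .$$
Part (a) now follows from (1).

For (b), the delays sum to less than $mK$, so at least $K/2$ deliveries are accepted. Renumber the accepted updates. Their delays are less than $2m\le H$, so (a) applies with $p=0$. It gives the bound $12\gamma\Delta/K+16\mu\sigma^2/\gamma$, and substituting $\gamma$ proves (b). ∎

## 4. Proof of Theorem 2

The method is an inexact proximal point method with an accelerated inner solver, as in [12, 17]. We adapt Lan's gradient sliding [14] to stochastic models, so that many single-sample steps share one query point.

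Set
$$S=\lceil64\mu\Delta/\varepsilon^2\rceil,\qquad N=\lceil4\sqrt{\lambda/\mu}\,\rceil,\qquad B=1+\lfloor400\sigma^2/(N\varepsilon^2)\rfloor .$$
The method runs $S$ phases. Each phase has a center $w$, and the first center is $x_0$. Within a phase, define the convex functions
$$\tilde\omega=\omega+\tfrac\mu2\|\cdot-w\|^2,\qquad\tilde f_z(\cdot,\xi)=f_z(\cdot,\xi)+\tfrac{3\mu}2\|\cdot-w\|^2-\tfrac\mu2\|\cdot-z\|^2 .$$
Start from $y_0=v_0=w$. Round $t=1,\dots,N$ has three steps.

1. Put $\theta_t=2/(t+1)$, $\beta_t=2\lambda\theta_t^2$ and $z_t=(1-\theta_t)y_{t-1}+\theta_tv_{t-1}$. Give $z_t$ to every worker that becomes free, and discard models requested in earlier rounds. Define
$$q_t(v,\xi)=\tilde f_{z_t}\big((1-\theta_t)y_{t-1}+\theta_tv,\xi\big)+(1-\theta_t)\tilde\omega(y_{t-1})+\theta_t\tilde\omega(v)+\tfrac{\beta_t}2\|v-v_{t-1}\|^2 .$$

2. Put $v^0=v_{t-1}$. On the $j$th accepted delivery, $j=1,\dots,B$, compute
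$$v^j=\arg\min_v\Big\{q_t(v,\xi_j)+\tfrac{(B+j-1)\beta_t}2\|v-v^{j-1}\|^2\Big\}.$$

3. Put $v_t=v^B$ and $y_t=(1-\theta_t)y_{t-1}+\frac{\theta_t}B\sum_{j=1}^Bv^j$.

The next center is $y_N$. The output is chosen uniformly among the $S$ centers used.

In the prox-linear case, step 2 minimizes $h(\text{affine})+\theta_t\omega$ plus an isotropic quadratic. This has the same form as a DSPL step.

**Analysis.** Condition on $w$, and let $F=\psi+2\mu\|\cdot-w\|^2$. By (A1), on $X$,
$$\mathbb E\tilde f_z+\tilde\omega\le F\le\mathbb E\tilde f_z+\tilde\omega+\lambda\|\cdot-z\|^2 .$$
By convexity, the mean $\bar q_t$ of $q_t$ therefore satisfies, for $v\in X$,
$$F\big((1-\theta_t)y_{t-1}+\theta_tv\big)\le\bar q_t(v)\le(1-\theta_t)F(y_{t-1})+\theta_tF(v)+\tfrac{\beta_t}2\|v-v_{t-1}\|^2.\tag{7}$$

Apply Lemma 4 to each inner step, with $u=\hat w$, $\beta=\beta_t$ and $s=\theta_t\sigma$. The distance terms telescope. Conditionally on earlier rounds,
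$$\mathbb E\Big[\frac1B\sum_{j=1}^B\bar q_t(v^j)+\beta_t\|v_t-\hat w\|^2\Big]\le\bar q_t(\hat w)+\frac{\beta_t}2\|v_{t-1}-\hat w\|^2+\frac{\sigma^2}{4B\lambda}.$$
Put $A_t=\mathbb EF(y_t)-P(w)\ge0$ and $D_t=\mathbb E\|v_t-\hat w\|^2$. Jensen's inequality and (7) give
$$A_t+2\lambda\theta_t^2D_t\le(1-\theta_t)A_{t-1}+2\lambda\theta_t^2D_{t-1}+\frac{\sigma^2}{4B\lambda}.$$
Divide by $\theta_t^2$ and sum, using $\theta_1=1$ and $(1-\theta_t)/\theta_t^2\le1/\theta_{t-1}^2$. By (1) and $16\lambda/\mu\le N^2\le25\lambda/\mu$,
$$A_N\le\frac{8\lambda}{N^2}\|w-\hat w\|^2+\frac{N\sigma^2}{4B\lambda}\le\frac{G(w)}2+\frac{25\sigma^2}{4\mu NB}.$$
Since $\psi\le F$, it follows that $\mathbb E\psi(y_N)\le\psi(w)-\frac12G(w)+\frac{25\sigma^2}{4\mu NB}$. Summing over the phases and using (1), the output satisfies
$$\mathbb E\|\nabla P(x)\|^2\le\frac{32\mu\Delta}S+\frac{200\sigma^2}{NB}\le\varepsilon^2 .$$

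A round accepts $B$ deliveries and discards at most $m-1$. The total is at most $SN(B+m-1)$, which gives the stated bound. ∎

## 5. Proof of Theorem 3

The hard instance is a hidden chain with $T$ stages of length $N$. Each stage is locked by a random key of $n$ signs. A query reveals only one sign of the current key, through the *value* of a smooth map $c_i$. The penalty $\sum_i|c_i|$ forces a nearly stationary point to encode most of the key, and this unlocks the next stage.

Hidden chains, flat regions and random rotations come from [15, 16], and their use for delays from [18]. A smooth indicator of the front of a chain appears in [8]. Lemma 6 was suggested by the Lipschitz majorant in [6]. The keys are the new ingredient.

Notation in this section is independent of Sections 3 and 4, and $O(\cdot)$ hides universal constants. Fix integers $N\ge1$, $T\ge2$ and $n\ge1$ with
$$nT\le e^{n/72}.\tag{8}$$
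This forces $n>400$. Put $\delta=10^{-4}$ and $A=10^8$.

### 5.1 Three building blocks

Let $\chi(s)$ equal $0$ for $s\le1$, $\sin^2(\frac\pi2(s-1))$ on $[1,2]$, and $1$ for $s\ge2$. Then $0\le\chi'\le\pi/2$, $(\chi')^2\le\pi^2\chi$, and $\chi'$ is $\frac{\pi^2}2$-Lipschitz.

For $r\in\mathbb R^T$, put $p_0=1$, $p_j=\chi(r_j)$, and
$$w_t(r)=p_t\prod_{j>t}(1-p_j),\qquad t=0,\dots,T.$$
If a random set contains each $j$ independently with probability $p_j$, then $w$ is the law of its largest element.

**Lemma 5.** For $\beta\in[-1,1]^{T+1}$, the function $W_\beta=\sum_t\beta_tw_t$ satisfies
$$|\partial_jW_\beta|\le2\chi'(r_j)\prod_{k>j}(1-p_k),\qquad\|\nabla W_\beta\|\le2\pi,$$
and $\nabla W_\beta$ is $4\pi^2$-Lipschitz.

*Proof.* $W_\beta$ is multilinear in $p$. Its derivative in $p_j$ is $\prod_{k>j}(1-p_k)$ times a factor in $[-2,2]$ that depends only on $p_1,\dots,p_{j-1}$. This gives the first bound. It also gives $(\partial_jW_\beta)^2\le4\pi^2w_j$, and hence the second.

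The Hessian exists off finitely many hyperplanes. Its diagonal entries are at most $\pi^2$ in absolute value. For $j<k$,
$$(\partial_j\partial_kW_\beta)^2\le4\pi^4\,p_jp_k\prod_{i>j,\ i\ne k}(1-p_i).$$
The right side is $4\pi^4$ times the probability that $j$ and $k$ are the two largest elements. So the off-diagonal part has Frobenius norm at most $\sqrt8\,\pi^2$. ∎

For $0\le t\le T$, let $e_t(r)\in\mathbb R^T$ have coordinates $(r_j-1)_+$ for $j>t$ and $0$ for $j\le t$.

**Lemma 6.** There is a $\sqrt n$-Lipschitz function $\Phi:\mathbb R^T\to[0,T]$ with $O(1)$-Lipschitz gradient such that:

(i) $\partial_j\Phi(r)\le0$, with equality unless $1<r_j\le2T+1$.

(ii) If $\|\nabla\Phi(r)\|<\delta/2$, then some $t\in\{0,\dots,T\}$ satisfies $\|e_t(r)\|\le\delta$, and either $t=0$ or $r_t\ge2$.

*Proof.* Let $\varphi(\nu)=\int_0^\nu\min\{s,\sqrt n\}\,ds$, and define
$$V(r)=\max_{0\le t\le T}\{T-t-\varphi(\|e_t(r)\|)\},\qquad\Phi(r)=\min_{r'}\{V(r')+\|r'-r\|^2\}.$$
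Both functions take values in $[0,T]$.

The gradient of $\varphi(\|e_t(r)\|)$ is the projection of $e_t(r)$ onto the ball of radius $\sqrt n$, which is 1-Lipschitz in $r$. So $V$ is 1-weakly convex, and its Moreau envelope $\Phi$ has $O(1)$-Lipschitz gradient.

Let $\hat r$ be the minimizer defining $\Phi(r)$. Put $\nu_t=\|e_t(\hat r)\|$, and let $\bar e_t$ be the projection of $e_t(\hat r)$ onto that ball. Optimality gives
$$-\nabla\Phi(r)=2(\hat r-r)=\sum_t\theta_t\bar e_t,\tag{9}$$
where $\theta$ is a probability vector supported on the *active* indices, those attaining $V(\hat r)$. Thus $\|\nabla\Phi\|\le\sqrt n$, $\nabla\Phi\le0$ and $\hat r\ge r$.

An active $t$ has $\varphi(\nu_t)\le T$, hence $\nu_t\le2T$. So $\partial_j\Phi(r)\ne0$ implies $r_j\le\hat r_j\le2T+1$. Also, (9) gives $2(\hat r_j-r_j)\le(\hat r_j-1)_+$, which forces $\hat r_j=r_j$ when $r_j\le1$. This proves (i).

For (ii), suppose first that every active $t$ has $\nu_t\ge\delta$. Group the active indices by the conditions $2^i\delta\le\nu_t<2^{i+1}\delta$, $i\ge0$, and let $\Theta_i$ be the $\theta$-mass of group $i$. By (8), the number of groups is at most $1+\log_2(2T/\delta)\le n$.

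For $t<t'$, the cosine of the angle between $\bar e_t$ and $\bar e_{t'}$ is $\nu_{t'}/\nu_t$. It is nonnegative, and at least $1/2$ within a group. By Cauchy–Schwarz,
$$\|\nabla\Phi(r)\|^2\ge\frac12\sum_i\Theta_i^2\min\{4^i\delta^2,n\}\ge\frac1{2(\frac43\delta^{-2}+1)}\ge\frac{\delta^2}4 .$$

Under the hypothesis of (ii), some active $t$ therefore has $\|e_t(r)\|\le\nu_t<\delta$. If $t\ge1$, comparing it with the index $t-1$ gives
$$1\le\varphi(\nu_{t-1})-\varphi(\nu_t)\le\tfrac12(\nu_{t-1}^2-\nu_t^2)=\tfrac12(\hat r_t-1)_+^2 .$$
Hence $r_t\ge1+\sqrt2-\delta/4\ge2$. ∎

The third block is a convex penalty on $\Lambda\in\mathbb R^{T\times N}$:
$$Q(\Lambda)=\max_{\zeta\in\Pi}\sum_{t,l}\Big[\zeta_{t,l}\Big(\Lambda_{t,l}-\frac1{2N}\Big)-\frac{\zeta_{t,l}^2}{4N}\Big],\qquad\Pi=\Big\{\zeta\ge0:\sum_t\max_l\zeta_{t,l}^2\le1\Big\}.$$
It is nonnegative. Its gradient $\zeta=\nabla Q(\Lambda)$ is the Euclidean projection of $2N\Lambda-\mathbf 1$ onto $\Pi$, and so is $2N$-Lipschitz. We use two properties.

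**(Q1)** If $\Lambda_{t,l}\le\frac1{2N}$, then $\zeta_{t,l}=0$. So $Q$ does not depend on $\Lambda_{t,l}$ in this range.

**(Q2)** If $\sum_t\max_l\zeta_{t,l}^2<1$, then $\zeta=(2N\Lambda-\mathbf 1)_+$. In that case every $\Lambda_{t,l}\le1/N$.

### 5.2 The function

The variables are $a\in\mathbb R^{T\times N}$ and $y\in\mathbb R^n$. Write $r_t=a_{t,N}$. We use the Hilbert norm
$$\|(a,y)\|^2=\sum_t\Big(r_t^2+\frac1N\sum_{l<N}a_{t,l}^2\Big)+\frac1n\sum_iy_i^2 .$$
Given keys $s_0,\dots,s_T\in\{\pm1\}^n$, define
$$\kappa_t(y)=\frac1n\sum_is_{t,i}\sin\frac{\pi y_i}2,\qquad b_t(y)=\chi(3\kappa_t(y)).$$
The gate $b_t$ equals $0$ if $\kappa_t\le1/3$ and $1$ if $\kappa_t\ge2/3$. In our norm, $\|\nabla b_t\|\le3\pi^2/4$ and $\nabla b_t$ is $O(1)$-Lipschitz.

For $1\le t\le T$, define the links
$$\Lambda_{t,1}=3w_{t-1}(r)\,b_{t-1}(y)-a_{t,1},\qquad\Lambda_{t,l}=a_{t,l-1}-a_{t,l}\quad(2\le l\le N).$$
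Finally, put
$$g=Q(\Lambda)+A\,\Phi(r),\qquad c_i=y_i-\sum_{t=0}^Ts_{t,i}\,w_t(r),\qquad f=g+\frac{100}n\sum_{i=1}^n|c_i| .$$
A query $(z,i)$ returns the values and gradients of both $g$ and $c_i$ at $z$.

**Lemma 7.** There is a universal $C_0\ge1$ such that $f(0)-\inf f\le C_0T$ and the following hold.

(a) With $i$ uniform on $\{1,\dots,n\}$, the models
$$f_z(x,i)=g(z)+\langle\nabla g(z),x-z\rangle+100\,|c_i(z)+\langle\nabla c_i(z),x-z\rangle|$$
satisfy (A1) and (A2) with $(\mu,\lambda,\sigma)=(C_0,\,C_0N^2,\,C_0\sqrt n)$.

(b) If $N=1$, then $f=\mathbb E|c(\cdot,\xi)|$ for scalar maps that are $\frac12C_0\sqrt n$-Lipschitz and have $C_0$-Lipschitz gradients. A prox-linear query can be answered by one query $(z,i)$.

*Proof.* We have $f\ge0$ and $f(0)\le AT+100$. By Lemma 5, $c_i$ is $(\sqrt n+2\pi)$-Lipschitz with $O(1)$-Lipschitz gradient.

Lemma 5 also gives $\|w(r)-w(r')\|_1\le2\pi\|r-r'\|$, by taking the supremum over $\beta$. Since $\sum_tw_t=1$, the product rule now shows that $\sum_t\beta_tw_t(r)b_t(y)$ has an $O(1)$-bounded and $O(1)$-Lipschitz gradient, uniformly over $|\beta_t|\le1$. This has two consequences:

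- $\Lambda$ is $O(\sqrt N)$-Lipschitz into Euclidean $\mathbb R^{T\times N}$.
- For each $\zeta\in\Pi$, the function $\langle\zeta,\Lambda(\cdot)\rangle$ has $O(1)$-Lipschitz gradient.

With $\zeta=\nabla Q(\Lambda(z))$, convexity and smoothness of $Q$ give
$$0\le Q(\Lambda(x))-Q(\Lambda(z))-\langle\zeta,\Lambda(x)-\Lambda(z)\rangle\le N\|\Lambda(x)-\Lambda(z)\|_2^2 .$$
Therefore
$$-O(1)\|x-z\|^2\le g(x)-g(z)-\langle\nabla g(z),x-z\rangle\le O(N^2)\|x-z\|^2 .$$
This proves (A1). The part of the model coming from $g$ does not depend on $i$, so (A2) follows from the Lipschitz bound on $c_i$.

If $N=1$, then $\|\zeta\|_2\le1$, so $g$ is $O(\sqrt n)$-Lipschitz with $O(1)$-Lipschitz gradient. Take $\xi$ uniform on $\{1,\dots,2n\}$. Let $c(\cdot,\xi)=200c_\xi$ for $\xi\le n$, and $c(\cdot,\xi)=2g\ge0$ otherwise. ∎

### 5.3 Stationarity requires finishing the chain

**Lemma 8.** If $r_T\le1$, then every $v\in\partial f(a,y)$ has $\|v\|>1/3$.

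*Proof.* By the chain rule, $v=\nabla g+\frac{100}n\sum_iq_i\nabla c_i$, where $|q_i|\le1$, and $|q_i|=1$ whenever $c_i\ne0$. Let $\zeta=\nabla Q(\Lambda)$. For $\alpha\in\mathbb R^{T\times N}$, with the convention $\alpha_{t,0}=0$,
$$\langle v,(\alpha,0)\rangle=\sum_{t,l}\zeta_{t,l}(\alpha_{t,l-1}-\alpha_{t,l})+\sum_t(A\,\partial_t\Phi+\eta_t)\,\alpha_{t,N}.\tag{10}$$
Here $\eta=103\,\nabla W_\beta(r)$, where
$$103\,\beta_t=3\zeta_{t+1,1}b_t(y)-\frac{100}n\sum_iq_is_{t,i},\qquad\zeta_{T+1,1}:=0.$$
Since $|\beta_t|\le1$, Lemma 5 gives $\|\eta\|\le648$. Suppose now that $\|v\|\le1/3$.

*Step 1: one weight $w_t$ dominates.* Take $\alpha_{t,l}=-\partial_t\Phi\ge0$ for all $l\ge1$. This direction has norm at most $\sqrt2\|\nabla\Phi\|$, and the first sum in (10) is nonpositive. Hence
$$A\|\nabla\Phi\|\le648+\sqrt2/3,$$
so $\|\nabla\Phi\|<\delta/2$.

Let $t$ be the index from Lemma 6(ii). Then $p_t=1$, and $t<T$ because $r_T\le1$. Also
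$$w_t\ge1-\sum_{j>t}p_j\ge1-\tfrac{\pi^2}4\delta^2\ge0.99 .$$
By Lemma 5, $\eta_j=0$ for $j\le t$, and $|\eta_j|\le103\pi^2(r_j-1)_+$ for $j>t$. So in fact $\|\eta\|\le0.11$.

*Step 2: the gate $b_t$ is open.* Let $\|q\|^2=\frac1n\sum_iq_i^2$. Since $\sum_jw_j=1$ and $3\|\nabla b_j\|\le23$,
$$\tfrac13\|q\|\ge\langle v,(0,q)\rangle\ge100\|q\|^2-23\|q\|.$$
Thus $\|q\|<1/4$, and $c_i=0$ for at least $15n/16$ indices. For those indices, $s_{t,i}y_i\in[2w_t-1,1]\subseteq[0.98,1]$. Hence
$$\kappa_t(y)\ge\tfrac{15}{16}\cdot0.98-\tfrac1{16}>\tfrac23,$$
and $b_t(y)=1$.

*Step 3: the next stage must advance.* For each $j$, let $M_j=\max_l\zeta_{j,l}$, attained at $l_j$. Take $\alpha_{j,l}=M_j$ for $l\ge l_j$, and $\alpha_{j,l}=0$ otherwise. By (10) and $\nabla\Phi\le0$,
$$-\tfrac{\sqrt2}3\|M\|\le\langle v,(\alpha,0)\rangle\le-\|M\|^2+0.11\|M\| .$$
So $\|M\|<1$. By (Q2),
$$3w_tb_t-r_{t+1}=\sum_l\Lambda_{t+1,l}\le1.$$
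This gives $r_{t+1}\ge1.97$, contradicting $\|e_t(r)\|\le\delta$. ∎

We also need a bound valid at every point. Take $\alpha=a$ in (10). The first sum equals $\langle\zeta,\Lambda\rangle-3\sum_t\zeta_{t,1}w_{t-1}b_{t-1}$, which is at least $-3$ by (Q1). The second sum involves only coordinates with $1<r_t\le2T+1$. So every subgradient satisfies
$$\langle v,(a,0)\rangle\ge-R/10,\qquad R:=30+10(A\sqrt n+648)(2T+1)\sqrt T.\tag{11}$$

### 5.4 Hiding the chain

Order the coordinates of $a$ by $j=(t-1)N+l$. Draw the keys uniformly. Independently, draw uniformly random orthonormal vectors $u_1,\dots,u_{TN}\in\mathbb R^D$.

For $x=(Z,Y)$ in Euclidean $\mathbb R^D\times\mathbb R^n$, define $\mathcal Ux=(a,y)$ by
$$y=\sqrt n\,Y,\qquad a_j=\begin{cases}\sqrt N\,\langle u_j,Z\rangle&\text{if }l<N,\\ \langle u_j,Z\rangle&\text{if }l=N.\end{cases}$$
The adjoint $\mathcal U^*$ is an isometry, so $f\circ\mathcal U$ has the constants of Lemma 7. Let $\omega$ be the indicator of $X=\{\|Z\|\le R\}$. The instance is $\psi=f\circ\mathcal U+\omega$, with $x_0=0$.

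**Lemma 9.** If $r_T(x)\le1/4$, then $\|\nabla P(x)\|>1/10$.

*Proof.* Otherwise $\|x-\hat x\|\le1/40$, so $r_T(\hat x)\le1$. Write $\hat x=(Z,Y)$. Then
$$\nabla P(x)=\mathcal U^*v+\nu\,(Z,0),$$
with $v\in\partial f(\mathcal U\hat x)$ and $\nu\ge0$, where $\nu=0$ unless $\|Z\|=R$. Taking the inner product with $(Z,0)$ and using (11) gives $\nu R\le1/5$. Hence $\|v\|\le3/10$, contradicting Lemma 8. ∎

Call a point *$j$-blind* if $|a_{j'}|<\frac1{4N}$ for all $j'>j$. Let $a^{[j]}$ be $a$ with all coordinates after the $j$th set to zero.

At a $j$-blind point, consider any $t$ with $tN>j$. Then $w_t=0$, and neither $w$ nor $\Phi$ depends locally on $r_t$. It follows that every link of index at least $j+2$ is below $\frac1{2N}$. If $j=tN$ and $\kappa_t(y)<1/3$, the same is true of link $j+1$. By (Q1), we obtain two identities on open sets, which therefore also hold for gradients.

**(L1)** On the set of $j$-blind points, $g$ and $c_i$ are unchanged when $a$ is replaced by $a^{[j+1]}$.

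**(L2)** On the set of $tN$-blind points with $\kappa_t(y)<1/3$, they are unchanged when $a$ is replaced by $a^{[tN]}$ and the gates $b_t,b_{t+1},\dots$ by $0$. The modified pair $(g,c_i)$ depends only on $u_1,\dots,u_{tN}$, the keys $s_0,\dots,s_{t-1}$, and the *single sign* $s_{t,i}$.

Fix the algorithm's random seed. Suppose a point of $X$ is a function of the keys and $u_1,\dots,u_j$. Then $\mathbb E\langle u_{j'},Z\rangle^2\le R^2/(D-TN)$ for $j'>j$. By Markov's inequality, the point fails to be $j$-blind with probability at most
$$\frac{16\,TN^4R^2}{D-TN}.$$
Choose $D$ so large that $mTN+nT+1$ times this quantity is at most $1/12$.

**Lemma 10.** If $K\le\max\{m(TN-1),\ T\lfloor n/6\rfloor\}$, then the output has $r_T\le1/4$ with probability at least $3/4$.

*Proof.* In each case we run the algorithm against a modified oracle. Whenever all its queries lie in the sets specified by (L1) or (L2), induction on the queries shows that the modified and true runs coincide.

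*Case $K\le m(TN-1)$.* Under cyclic deliveries, query $k$ depends only on answers $1,\dots,k-m$. Split the queries into consecutive groups of $m$, numbered $j=0,\dots,TN-2$. Answer group $j$ with the modified functions of (L1).

The queries in group $j$ then depend only on the keys and $u_1,\dots,u_j$. The output depends only on the keys and $u_1,\dots,u_{TN-1}$. So with probability at least $11/12$, every query in every group $j$ is $j$-blind and the output is $(TN-1)$-blind.

*Case $K\le T\lfloor n/6\rfloor$.* Here we may allow fully sequential queries. Split them into groups of $\lfloor n/6\rfloor$, numbered $t=0,\dots,T-1$. Answer group $t$ with the modified functions of (L2). As before, with probability at least $11/12$, every query in every group $t$ is $tN$-blind and the output is $(T-1)N$-blind.

When a query in group $t$ is chosen, at most $n/6$ signs of $s_t$ have been used. Condition on these signs, the other keys, and all the $u_j$. The query is then fixed, and the remaining signs of $s_t$ are independent and uniform. The used signs contribute at most $1/6$ to $\kappa_t(y)$, so Hoeffding's inequality gives
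$$\Pr[\kappa_t(y)\ge1/3]\le e^{-n/72}.$$
By (8), the union of these events over all queries has probability at most $1/6$. The total failure probability is at most $1/12+1/6=1/4$. ∎

Averaging over the seed and the random instance gives one fixed instance for which the conclusion of Lemma 10 holds. By Lemma 9, the output on that instance has $\|\nabla P\|>1/10$ with probability at least $3/4$.

### 5.5 Scaling

Put $\alpha=20\varepsilon$ and $\ell=C_0\alpha/\mu$. Replace $\psi$ by $\alpha\ell\,\psi(\cdot/\ell)$, and scale the models and the maps $c(\cdot,\xi)$ in the same way. Gradients, including $\nabla P$, are multiplied by $\alpha$. Curvatures are multiplied by $\mu/C_0$, and values by $C_0\alpha^2/\mu$.

Choose
$$N=\big\lfloor\sqrt{\lambda/\mu}\big\rfloor,\qquad n=\Big\lfloor\frac{\sigma^2}{C_0^2\alpha^2}\Big\rfloor,\qquad T=\Big\lfloor\frac{\mu\Delta}{C_0^2\alpha^2}\Big\rfloor .$$
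For large $C$, condition (3) implies $T\ge2$ and (8). By Lemma 7(a), the scaled instance has parameters $(\mu,\lambda,\sigma,\Delta)$. When $\mu=\lambda$, Lemma 7(b) gives a representation in $\mathrm{PL}(\lambda,\sigma)$ that also satisfies (A2).

The output has $\|\nabla P\|>2\varepsilon$ with probability at least $3/4$ whenever
$$K\le\max\{m(TN-1),\ T\lfloor n/6\rfloor\}.$$
This maximum is at least a universal constant times
$$\frac{m\sqrt{\mu\lambda}\,\Delta}{\varepsilon^2}+\frac{\mu\Delta\sigma^2}{\varepsilon^4},$$
which proves Theorem 3. ∎
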